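# Composite and Vecchia Likelihoods Have Vanishing Efficiency in High-Dimensional Spatial Extremes Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Max-stable processes are usually fitted by pairwise, higher-order or Vecchia composite likelihoods, because the full likelihood is out of reach when the number $D$ of sites is large. We prove that, for several standard models, these methods discard almost all the information as $D\to\infty$. On a growing grid, for the Schlather, extremal-$t$ and bounded-variogram Brown–Resnick models, the Fisher information is at least $D^{1-o(1)}$. The Godambe information remains bounded for every composite likelihood built from sets of bounded diameter, whatever its real weights, and for the Vecchia likelihood of any fixed order, whatever the ordering. In the Brown–Resnick case, the usual Vecchia scheme needs at least a power of $D$ neighbors to avoid vanishing efficiency. With a fixed order and a fixed number of replicates it is inconsistent, although one realization determines the parameters at rate $D^{-1/2+o(1)}$. On a fixed domain, for the Brown–Resnick model with power variogram of exponent $\alpha<4/3$, the Vecchia information is $O(D^{\alpha/2})$, while the Fisher information is at least of order $D$.

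## 1 Introduction

Max-stable processes are the classical models for spatial maxima. Those most often fitted are built from a Gaussian field: the Schlather (2002), extremal-$t$ (Opitz, 2013) and Brown–Resnick (Kabluchko et al., 2009) processes. Their density at $D$ sites is a sum over all partitions of the sites. The maximum likelihood estimator is efficient as the number of replicates grows (Dombry et al., 2016), but it is impractical unless $D$ is small.

Inference therefore relies on low-dimensional margins. Padoan et al. (2010) used pairs, and Castruccio et al. (2016) used larger groups of nearby sites. Huser et al. (2022) brought in the approximation of Vecchia (1988), which is very successful for Gaussian fields (Stein et al., 2004; Guinness, 2018). It is a composite likelihood with weights $\pm1$, and optimal weights can indeed be negative (Pace et al., 2019). Huser et al. (2022) computed efficiencies close to one in Gaussian examples, and found by simulation that the method improves on earlier composite likelihoods for max-stable data. The comparison with the full max-stable likelihood could not be made numerically. It thus remained open whether a few neighbors, or well-chosen weights, retain a fixed share of the information in high dimensions.

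The closest theoretical results concern pairs and triples. Cox and Reid (2004) showed that pairwise likelihood can be inconsistent for one long, strongly dependent vector. Chenavier and Robert (2025) obtained slow rates and non-Gaussian limits for pairwise and triplewise estimators of Brown–Resnick fields on a fixed domain, and traced them to the boundaries between storms. Neither result covers higher orders or negative weights, which are the remedies on which the Vecchia method relies.

In this paper, we show that these remedies fail. Section 2 introduces the models and bounds the full information from below. Section 3 treats growing domains, including the model simulated by Huser et al. (2022). Its main tool is a linear independence property: no non-trivial signed combination of marginal scores of bounded dimension is conditionally unbiased given the storm magnitudes. We then let the number of neighbors grow with $D$. These fields are not ergodic (Kabluchko and Schlather, 2010), so one might suspect that no method can do well with few replicates, and we disprove this for the Brown–Resnick model. Section 4 treats a fixed domain and the power variogram used in the application of Huser et al. (2022). Section 5 discusses the scope of the results.

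## 2 Max-stable models and composite likelihoods

### 2.1 Setting

Let $\boldsymbol\xi=\{\xi_i\}$ be a Poisson process on $(0,\infty)$ with intensity $\xi^{-2}d\xi$, and let $W_i$ be independent copies of a non-negative field $W$ with unit mean. Then
$$Z(s)=\sup_i\xi_iW_i(s)$$
is max-stable with unit Fréchet margins. The *storms* $\xi_iW_i$ form a Poisson process, whose intensity we denote by $\Lambda$. We use the Mecke formula for such processes throughout (Last and Penrose, 2017, Chapter 4).

Let $\varepsilon$ be a centered Gaussian field with variogram $\Gamma(h)=E\{\varepsilon(s+h)-\varepsilon(s)\}^2$. The Brown–Resnick model has $W=\exp\{\varepsilon-\operatorname{var}(\varepsilon)/2\}$. The extremal-$t$ model has $W=c_\nu\max(\varepsilon,0)^\nu$ with $\operatorname{var}(\varepsilon)=1$ and fixed $\nu>0$, and $\nu=1$ gives the Schlather model. In each model, $\Gamma$ determines the law of $Z$. It depends on a scalar parameter $\psi$, and a dot denotes $\partial/\partial\psi$. We consider two settings.

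**Setting G (growing domain; either model).** The sites are $\{1,\dots,\sqrt D\}^2$, and $\varepsilon$ is stationary on $\mathbb Z^2$ with covariance $\kappa(h)=\sigma^2\rho(h)$. We assume:

- **(G1)** Uniformly for $\psi$ near its true value, $\kappa(h)$ and its first two $\psi$-derivatives are $O(e^{-c\|h\|})$, and the spectral density is bounded away from zero.
- **(G2)** At the true value, $\dot\Gamma(h)=\varphi\{\Gamma(h)\}$ for $h\ne0$, where $\varphi:\mathbb R\to\mathbb R$ is continuous, and $\dot\Gamma(h)\neq0$ for $\|h\|=1$.

These conditions hold for $\kappa(h)=\sigma^2e^{-\|h\|/\lambda}$, and for other Matérn covariances, with $\psi=\lambda$ or, in the Brown–Resnick case, $\psi=\log\sigma^2$. By (G1), all covariance matrices of $\varepsilon$ have eigenvalues in a fixed compact subset of $(0,\infty)$.

**Setting F (fixed domain; Brown–Resnick model).** The sites are $D^{-1/2}\{1,\dots,\sqrt D\}^2$, $\varepsilon(0)=0$, and $\Gamma(h)=e^\psi\|h\|^\alpha$ with $0<\alpha<2$. Thus $\psi$ is a reparametrization of the range.

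For a set $S$ of sites, the density of $Z_S$ is
$$f_S(z)=e^{-V(z)}\sum_{\pi}\prod_{\tau\in\pi}A_\tau(z),\qquad V(z)=E\max_{s\in S}\frac{W(s)}{z_s},\qquad A_\tau=-\partial_\tau V,\tag{1}$$
where $\pi$ ranges over the partitions of $S$. Each summand is the joint density of $Z_S$ and of the partition induced by the storms attaining the maxima (Dombry and Éyi-Minko, 2013). The functions $V$ and $A_\tau$ are positive, homogeneous in $z$, and smooth in $z$ and in the covariance matrix $\Sigma_S$ of $\varepsilon_S$.

The function $A_S$ is the density of $\Lambda$ on $(0,\infty)^S$. Up to parameter-free factors, it has the following form. In the Brown–Resnick model, it is the Gaussian density of $(\log z_j-\log z_1)_{j>1}$ with means $-\Gamma_{1j}/2$ and the covariance of $(\varepsilon_j-\varepsilon_1)_{j>1}$. In the extremal-$t$ model, it is
$$|\Sigma_S|^{-1/2}(y^\top\Sigma_S^{-1}y)^{-(|S|+\nu)/2},\qquad y=z^{1/\nu}.\tag{2}$$

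### 2.2 Composite likelihoods and the Vecchia approximation

Write $u_S=\dot f_S/f_S$ and $I_S=E\,u_S(Z_S)^2$, and let $I_D$ be the Fisher information of all $D$ sites. A composite log-likelihood $\sum_Sw_S\log f_S$, with real weights, has score, sensitivity and Godambe information
$$U=\sum_Sw_Su_S(Z_S),\qquad J=\sum_Sw_SI_S,\qquad I_C=J^2/\operatorname{var}(U),$$
with $I_C=0$ if $J=0$. For $n$ replicates, the sandwich variance is $(nI_C)^{-1}$. As in Huser et al. (2022), the asymptotic relative efficiency is
$$\mathrm{ARE}=(I_C/I_D)^{1/2}.$$

Given an ordering of the sites, the Vecchia log-likelihood of order $d$ is $\sum_j(\log f_{S_j\cup j}-\log f_{S_j})$. Here $S_j$ consists of the $\min(j,d)-1$ earlier sites nearest to the $j$th site.

Below, $c$ and $C$ are positive constants that do not depend on $D$. The following bounds are proved in Appendix A.

**Lemma 1.** *(a) In Setting G, let $L(z)=1+1/z+\log^2z$. Uniformly in $S$, with $m=|S|$, and in $\psi$ near its true value,*
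$$|\dot V|\le Cm^{1/2}\sum_j z_j^{-1},\qquad |\dot A_\tau/A_\tau|\le C\sum_jL(z_j),\qquad |u_S|\le Cm\sum_jL(z_j).$$

*(b) In Setting F, let $S$ be a translate of $D^{-1/2}S_0$ for a fixed finite $S_0\subset\mathbb Z^2$. Put $\eta=D^{-\alpha/4}$ and $x_j=(\log z_j-\log z_1)/\eta$. Then $|u_S|\le C(1+\|x\|^2+\sum_jz_j^{-1})$. Moreover, $u_S\to q_{S_0}(x)$ locally uniformly in $(z_1,x)$, where $q_{S_0}$ is the score of the increments of a centered Gaussian field with variogram $\Gamma$ on $S_0$.*

The variable $L(Z_j)$ has all moments, and its law does not depend on $\psi$. These bounds therefore justify the usual identities $Eu_S=0$ and $E(u_{S'}\mid Z_S)=u_S$ for $S\subset S'$. In particular, $I_C\le I_D$.

### 2.3 Information in the full likelihood

**Proposition 2.** *For large $D$, we have $I_D\ge D\exp(-C\sqrt{\log D})$ in Setting G, and $I_D\ge cD$ in Setting F.*

The proof, in Appendix B, uses the familiar idea that one exceptionally large storm reveals its Gaussian field (Engelke et al., 2015).

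## 3 Asymptotic relative efficiency on a growing domain

### 3.1 Results for arbitrary weights

**Theorem 3.** *Consider Setting G, and fix $d\geq2$ and $b>0$. Suppose that the real weights $w_S$ are carried by sets of at most $d$ sites, and that either*

*(i) all these sets have diameter at most $b$, or*

*(ii) $\sum_S|w_S|\le b|J|$.*

*Then $\operatorname{var}\{E(U\mid\boldsymbol\xi)\}\ge cJ^2$, where $c>0$ depends neither on $D$ nor on the weights. Hence*
$$I_C\le 1/c,\qquad \mathrm{ARE}\le D^{-1/2+o(1)}.$$

Case (i) includes truncated composite likelihoods with optimal weights, even if these depend on $D$ and on the true parameter. Case (ii) will cover the Vecchia likelihood with any ordering.

Let $\mathcal K$ be the closure of the set of matrices $\Sigma_S$ at the true parameter, over ordered sets $S\subset\mathbb Z^2$ with $|S|\le d$. It is compact. It is also countable, since the entries lie in $\{\kappa(h):h\in\mathbb Z^2\}\cup\{0\}$. By (G2), $\dot\Sigma$ is a continuous function of $\Sigma$. Thus the score $u_\Sigma$ and the information $I_\Sigma$ are defined for all $\Sigma\in\mathcal K$, and Lemma 1(a) extends to them by continuity. Call $\Sigma$ *active* if $\dot\Gamma_{jk}\ne0$ for some $j\neq k$. Otherwise, $u_\Sigma=0$.

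Construct all the corresponding vectors $Z_\Sigma$ from the same $\boldsymbol\xi$, with $\varepsilon_i=\Sigma^{1/2}N_i$ for standard normal vectors $N_i$. Then $Z_\Sigma$ is almost surely continuous in $\Sigma$, so $\Sigma\mapsto u_\Sigma(Z_\Sigma)$ is continuous in $L^2$ by Lemma 1.

Let $G_\Sigma$ be the distribution function of $W$ for covariance $\Sigma$, and let $\bar G$ be its marginal survival function. All correlations are at most some $\rho_*\in[0,1)$. Two standardized coordinates of $\varepsilon$ therefore both exceed $t>0$ with probability at most $e^{-t^2/(1+\rho_*)}$. It follows that, in both models, there is $\beta>1$ such that, as $x\to\infty$,
$$\Pr(W_j>x,\,W_k>x)=o\{\bar G(\beta x)\}\quad(j\ne k),\qquad \bar G(ax)=o\{\bar G(x)\}\quad(a>1).\tag{3}$$
Let $\mathcal C_m=\{z\in(0,\infty)^m:\max z<\beta\min z\}$, and let $\partial$ denote the mixed derivative in all coordinates of $z$.

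**Lemma 4.** *(a) If $\Sigma$ is active and has dimension $m$, then $\partial u_\Sigma$ does not vanish identically on $\mathcal C_m$.*

*(b) Let $w$ be a finite signed measure on $\mathcal K$, invariant under permutations of coordinates. If $\int E\{u_\Sigma(Z_\Sigma)H\}\,w(d\Sigma)=0$ for every square-integrable $H=H(\boldsymbol\xi)$, then $w$ vanishes on the active matrices.*

*Proof.* (a) By (1) and homogeneity, $t\,u_\Sigma(tz)\to-\dot V(z)$ as $t\to0$. Suppose that $\partial u_\Sigma=0$ on the cone $\mathcal C_m$. Then the alternating sum of $\dot V$ over the vertices of any box in $\mathcal C_m$ vanishes, so $\dot A_S=-\partial\dot V=0$ there. In the Brown–Resnick case, a Gaussian score then vanishes on an open set, which forces $\dot\Gamma_{jk}=0$ for all $j,k$. In the extremal-$t$ case, (2) forces $\dot\Sigma$ to be proportional to $\Sigma$, and hence to vanish, since its diagonal is zero.

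(b) Suppose otherwise, and let $m$ be the largest dimension of an active matrix charged by $w$.

*Step 1: an algebra of test functions.* Enumerate the compact intervals $R_1,R_2,\dots\subset(0,\infty)$ with rational endpoints. Put $F_\Sigma=e^{-V}$ and
$$\Psi_l(\Sigma,z)=\int_{R_l}G_\Sigma(z/\xi)\,\xi^{-2}d\xi,\qquad \Psi=(\Psi_1,\Psi_2,\dots).$$
Let $H$ count the tuples of distinct points of $\boldsymbol\xi$ in $R_{l_1}\times\dots\times R_{l_r}$. The Mecke formula gives $E\{1(Z_\Sigma\le z)H\}=F_\Sigma\Psi_{l_1}\cdots\Psi_{l_r}$. Therefore
$$\int\!\!\int u_\Sigma\,\partial\{F_\Sigma\,g(\Psi_1,\dots,\Psi_k)\}\,dz\,w(d\Sigma)=0\tag{4}$$
for every $k$ and every polynomial $g$.

This extends to smooth $g$. Indeed, $\partial\{F_\Sigma\, g(\Psi)\}$ is a finite sum of derivatives of $g$, of order at most $d$, multiplied by products $\partial_{\tau_0}F_\Sigma\prod_i\partial_{\tau_i}\Psi_{l_i}$. Each such product lies between $0$ and $\partial(F_\Sigma\prod_i\Psi_{l_i})$, and the integral of $|u_\Sigma|$ against the latter is $E(|u_\Sigma|H)\le C\|H\|_2$. So (4) is continuous in the $C^d$ norm of $g$ on a bounded box, where polynomials are dense.

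*Step 2: localization.* Let $\mathcal X$ be the compact space of pairs $(\Sigma,z)$ with $\dim\Sigma\le m$ and $z\in[0,\infty]^{\dim\Sigma}$. Let $\mathcal X_0$ be the open subset where $\dim\Sigma=m$ and $z\in\mathcal C_m$. The map $\Psi$ is continuous on $\mathcal X$.

Suppose that $\Psi(\Sigma,z)=\Psi(\Sigma',z')$ with $(\Sigma,z)\in\mathcal X_0$. Then $G_\Sigma(z/\xi)=G_{\Sigma'}(z'/\xi)$ for all $\xi>0$, which implies $0<\min z'<\infty$. By (3) and Bonferroni's inequalities,
$$1-G_\Sigma(z/\xi)=\sum_j\bar G(z_j/\xi)+o\{\bar G(\beta\min z/\xi)\},\qquad\xi\to0,$$
and similarly for $(\Sigma',z')$. By the second part of (3), $z$ and $z'$ have the same minimum, and the same coordinates below $\beta\min z$, counted with multiplicity. Now $z$ has $m$ such coordinates, while $z'$ has at most $m$ coordinates in all. Hence $\dim\Sigma'=m$ and $z'$ is a permutation of $z$.

For a compact set $Q\subset\mathcal X_0$, the compact sets $\Psi(Q)$ and $\Psi(\mathcal X\setminus\mathcal X_0)$ are thus disjoint. So there is a smooth function $\chi$ of finitely many $\Psi_l$ that equals one on $Q$ and has compact support in $\mathcal X_0$. Apply (4) to $\chi$ times a polynomial, and integrate by parts. This shows that the finite signed measure
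$$\mu(d\Sigma,dz)=\chi\,F_\Sigma(z)\,\partial u_\Sigma(z)\,dz\,w(d\Sigma)$$
annihilates all polynomials in $\Psi$. By the Stone–Weierstrass theorem, its image under $\Psi$ is zero.

*Step 3: separation.* For distinct matrices of dimension $m$, the difference $G_\Sigma-G_{\Sigma'}$ is a non-zero real-analytic function on $(0,\infty)^m$. Since $\mathcal K$ is countable, $\Sigma\mapsto G_\Sigma(z)$ is injective for $z$ outside a permutation-invariant null set. After removing this set, Step 2 shows that the fibers of $\Psi$ in $\mathcal X_0$ are exactly the permutation orbits. Hence $\mu$ vanishes on the invariant compact subsets of what remains, and by regularity on all invariant Borel sets. As $\mu$ is itself invariant, $\mu=0$.

Since $Q$ was arbitrary, $w(\{\Sigma\})\,\partial u_\Sigma=0$ on $\mathcal C_m$ for every $\Sigma$ of dimension $m$. This contradicts (a). ∎

*Proof of Theorem 3.* Spread each weight $w_S$ evenly over the matrices given by the orderings of $S$, and discard inactive matrices. This gives an invariant signed measure $w$ on $\mathcal K$, with
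$$J=\int I_\Sigma\,w(d\Sigma),\qquad E(UH)=\int E\{u_\Sigma(Z_\Sigma)H\}\,w(d\Sigma).$$
Suppose that $\operatorname{var}\{E(U\mid\boldsymbol\xi)\}/J^2\to0$ along a sequence, and rescale so that $w$ has total variation one. Then $|J|\le C$, so $E(U\mid\boldsymbol\xi)\to0$ in $L^2$. By Lemma 4, any weak limit point $w_\infty$ vanishes on the active matrices.

In case (i), the measures are carried by a fixed finite set of active matrices, on which $w_\infty$ has total variation one. In case (ii), $|\int I_\Sigma\,dw_\infty|\ge1/b$. Both are contradictions. The bound on the ARE follows from Proposition 2. ∎

**Corollary 5.** *In Setting G, the Vecchia likelihood of any fixed order $d\ge2$ has $I_C\le C$ and $\mathrm{ARE}\le D^{-1/2+o(1)}$, uniformly over orderings. If $n$ is fixed and $D\to\infty$, no sequence of roots of its score equation is consistent.*

*Proof.* We have $I_{S\cup j}-I_S=E(u_{S\cup j}-u_S)^2$. This is continuous on $\mathcal K$. By Lemma 4(a), it is positive when $\Sigma_{S\cup j}$ is active, because $u_S$ does not depend on $z_j$. It is therefore bounded below on the compact set of matrices having an off-diagonal entry equal to $\kappa(h)$ for some $\|h\|=1$.

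Sites that are not adjacent to an earlier site are pairwise non-adjacent, so there are at most $(D+1)/2$ of them. Thus $J\ge c(D-1)$, while $\sum|w_S|\le2D$. Theorem 3(ii) applies and gives $\operatorname{var}(U/D)\ge c$.

By Lemma 1, $U/D$ has bounded fourth moments. Hence a sum of $n$ independent copies of $U/D$ cannot tend to zero in probability. On the other hand, the scores are continuous in $(\Sigma,\dot\Sigma,z)$ and dominated as in Lemma 1, so
$$\lim_{\delta\to0}\sup_D E\sup_{|\psi'-\psi|\le\delta}|U(\psi')-U(\psi)|/D=0.$$
A consistent sequence of roots would force that sum to tend to zero. ∎

### 3.2 Results for growing conditioning sets

We next show that letting the order grow slowly, for instance as a power of $\log D$, does not help. Put $\bar\kappa=\sum_h\kappa(h)>0$.

**Theorem 6.** *Consider the Brown–Resnick model in Setting G. Suppose that either (a) the ordering is coordinate-based and $\dot{\bar\kappa}\ne0$, or (b) the ordering is arbitrary and $\psi=\log\sigma^2$, with $\rho$ fixed. Then the Vecchia likelihood satisfies*
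$$I_C\le Cd^{21}\qquad\text{for all }2\le d\le D,$$
*with $C$ independent of $d$. In particular, $\mathrm{ARE}\to0$ whenever $d\le D^{1/22}$.*

Case (a) includes the range of the exponential covariance.

*Proof.* Corollary 5 covers bounded $d$. If $d\ge D^{1/5}$, Lemma 1 gives $I_C\le I_D\le CD^4\le Cd^{20}$. We may thus assume that $d$ is large and $d\le D^{1/5}$.

*Step 1: the mean score under one storm.* Let $p_S=\dot A_S/A_S$, which is homogeneous of order zero. Put $a_S=\mathbf 1^\top\Sigma_S^{-1}\mathbf 1$, $v_S=1/a_S$ and $t=v_S\Sigma_S^{-1}\mathbf 1$. The variable $t^\top\varepsilon_S\sim N(0,v_S)$ is independent of the increments of $\varepsilon_S$, whose density we denote by $\phi^{\rm inc}$. Integrating over the storm magnitude gives, with $y=\log z$ and up to parameter-free terms,
$$\log A_S=-t^\top y+(v_S-\sigma^2)/2+\log\phi^{\rm inc}(y).$$
Since $\dot t^\top\mathbf 1=0$, we obtain $b_S:=E\,p_S(W_S)=\tfrac12\partial_\psi(v_S-\sigma^2)$. For the Vecchia weights,
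$$\sum_Sw_Sb_S=-\frac12\,\partial_\psi\sum_{j\ge2}\frac{\Delta_j}{a_{S_j}a_{S_j\cup j}},\qquad\Delta_j=a_{S_j\cup j}-a_{S_j}.\tag{5}$$

*Step 2: the sum (5) has modulus at least $cD/d^2$.* We use the standard Combes–Thomas argument. By (G1), conjugating $\Sigma_S$ by the diagonal matrix with entries $e^{\gamma\|s-s_0\|}$ changes it by $O(\gamma)$ in operator norm. Taking $\gamma$ small shows that the entries of $\Sigma_S^{-1}$ decay exponentially with distance, uniformly in $S$. The same then holds for their first two $\psi$-derivatives.

Let $s\in S\subset S'\subseteq\mathbb Z^2$. Extend row $s$ of $\Sigma_S^{-1}$ by zeros and multiply it by $\Sigma_{S'}$. The result is the unit vector at $s$, plus an exponentially decaying vector carried by $S'\setminus S$. So the rows $s$ of $\Sigma_S^{-1}$ and $\Sigma_{S'}^{-1}$ differ in $\ell^1$ by at most $C\exp\{-c\operatorname{dist}(s,S'\setminus S)\}$. For $S'=\mathbb Z^2$, the row sums equal $1/\bar\kappa$. Hence $a_S/|S|\to1/\bar\kappa$ for large squares and half-discs.

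Now $\Delta_j$ is the squared sum of row $j$ of $\Sigma_{S_j\cup j}^{-1}$, divided by the diagonal entry of that row. The set $S_j$ contains all earlier sites within distance $c\sqrt d$. Replacing it by all earlier sites therefore changes $\Delta_j$ by $o(1)$ as $d\to\infty$, and the resulting terms telescope. For any ordering, we conclude that
$$D^{-1}\sum_{j>d}\Delta_j\to1/\bar\kappa.$$

In case (b), each summand in (5) is non-negative and equal to its own derivative, and $a_S\le C|S|$. The claim follows.

In case (a), $S_j$ is a discrete half-disc for all but $o(D)$ sites. Thus
$$\frac{d^2}{D}\sum_{j>d}\frac{\Delta_j}{a_{S_j}a_{S_j\cup j}}\to\bar\kappa,$$
uniformly for $\psi$ near its true value. The left side has bounded second derivative, so its first derivative tends to $\dot{\bar\kappa}\neq0$. The terms with $j\le d$ telescope and contribute $O(1)$ to (5). The claim follows again.

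*Step 3: one large storm.* For $M\ge2$, let $N$ be the number of $\xi_i$ in $[M,2M]$, a Poisson variable with mean $1/(2M)$. We claim that
$$|2M\,E(u_SN)-b_S|\le Cd^4M^{-2/3},\qquad|S|\le d.\tag{6}$$

Let $M'=M^{0.95}$ and $\mathcal B=\{\min Z_S>M'\}$. Let $r(Z_S)$ be the conditional probability that the partition in (1) has more than one block. By Lemma 1,
$$|u_S-p_S|\le|\dot V|+Yr,\qquad\|Y\|_{20}\le Cd^2,$$
and $|\dot V|\le Cd^{3/2}/M'$ on $\mathcal B$. The number of storms exceeding $M'$ somewhere in $S$ is Poisson with mean at most $d/M'$, so $E(r1_{\mathcal B})\le(d/M')^2$. Hölder's inequality with exponents $20,20,10/9$ now gives
$$2M\,E(|u_S-p_S|N1_{\mathcal B})\le Cd^{3/2}/M'+CMd^2(d/M')^{1.8}\le Cd^4M^{-2/3}.$$

It remains to treat $g=p_S1_{\mathcal B}+u_S1_{\mathcal B^c}$. By the Mecke formula, $2M\,E\{g(Z_S)N\}=E\,g(Z_S\vee\xi W_S)$, where $Z,W,\xi$ are independent and $\xi$ has density $2M\xi^{-2}$ on $[M,2M]$. Outside an event of probability at most $Cd/M'$, we have $\max Z_S\le M'<\min\xi W_S$, and then $g(Z_S\vee\xi W_S)=p_S(W_S)$. By Lemma 1 and Hölder's inequality, the exceptional event contributes at most $Cd^2(\log M)^2(d/M')^{0.95}$. This proves (6).

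Take $M=C'd^9$ with $C'$ large. By (6) and Step 2, $|2M\,E(UN)|\ge cD/d^2$. Therefore
$$\operatorname{var}(U)\ge\{E(UN)\}^2/\operatorname{var}(N)\ge cD^2d^{-13}.$$
Finally, $J\le CDd^4$ by Lemma 1. ∎

### 3.3 Estimation from a single realization

The inconsistency in Corollary 5 comes from the method, as the next result shows for the Brown–Resnick model.

**Theorem 7.** *Consider the Brown–Resnick model under (G1), and fix $h\ne0$. There are estimators based on one realization such that, almost surely,*
$$|\widehat\sigma-\sigma|+|\widehat\rho-\rho(h)|\le D^{-1/2+o(1)}.$$

For the exponential covariance, $-\|h\|/\log\widehat\rho$ then estimates $\lambda$ at the same rate. The proof starts from the product form of the distribution function given $\boldsymbol\xi$, which is known from exchangeable extremes (Mai, 2018). We recover the parameters from its complex zeros.

*Proof.* Write $\rho=\rho(h)$. By Plackett's identity, the maximum of two standard normal variables with correlation $\rho$ has distribution function
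$$\Phi_\rho(u)=\Phi(u)-\int_\rho^1\frac{e^{-u^2/(1+t)}}{2\pi\sqrt{1-t^2}}\,dt.\tag{7}$$
This function is entire, of order at most two, and $|1-\Phi_\rho(u)|\le e^{-\operatorname{Re}(u^2)/2}$ when $\operatorname{Re}u\ge|\operatorname{Im}u|$. The same holds for $\Phi=\Phi_1$.

Put $x_i=\log\xi_i-\sigma^2/2$, in decreasing order. Almost surely, $x_i+\log i$ is bounded. Given $\boldsymbol\xi$, the distribution functions of $\log Z(s)$ and $\log\{Z(s)\vee Z(s+h)\}$ are
$$P_0(a)=\prod_i\Phi\{(a-x_i)/\sigma\},\qquad P_h(a)=\prod_i\Phi_\rho\{(a-x_i)/\sigma\}.\tag{8}$$
Let $\widehat P_0,\widehat P_h$ be their empirical versions over the grid.

*Step 1: concentration.* Chen et al. (2015, Theorem 1) prove the following. If jointly Gaussian centered vectors $X_s$ have joint covariance at most $p$ times its block diagonal part, then $E\prod_sg_s(X_s)\le\prod_s\|g_s(X_s)\|_p$ for all $g_s\ge0$.

By (G1), this applies to $X_s=\{\varepsilon_i(s),\varepsilon_i(s+h)\}_{i\le k}$, with $p$ independent of $D$ and $k$. Letting $k\to\infty$ and using Hoeffding's lemma gives
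$$\Pr\{|\widehat P_h(a)-P_h(a)|>t\mid\boldsymbol\xi\}\le2e^{-cDt^2},$$
and likewise for $P_0$. Take a union bound over $D$ quantiles and apply the Borel–Cantelli lemma. Almost surely, both uniform errors are eventually at most $\delta=D^{-1/2}\log D$.

*Step 2: the estimator.* Let $\mathcal P_M$ be the compact set of triples $(\sigma',\rho',x')$ with $\sigma'\in[1/M,M]$, $|\rho'|\le1-1/M$, and $x'$ non-increasing with $|x_i'+\log i|\le M$. Take the least integer $M$ for which some triple in $\mathcal P_M$ has both products (8) uniformly within $\delta$ of the empirical functions. Let $(\widehat\sigma,\widehat\rho,\widehat x)$ be such a triple. The true triple eventually qualifies, so $M$ stays bounded almost surely.

On $\mathcal P_M$, the products converge locally uniformly in $a\in\mathbb C$, uniformly in the triple. They also determine the triple. Indeed,
$$\log\{1-P_0(a)\}=-a^2/(2\sigma^2)+ax_1/\sigma^2+O(\log a),\qquad a\to\infty,$$
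determines $\sigma$ and $x_1$. Dividing out successive factors determines each $x_i$, and $P_h$ is strictly increasing in $\rho$. By compactness, the fitted triple converges to the true one.

The fitted and true products differ by at most $2\delta$ on $[0,1]$, and by at most some $C_R$ on $|a|\le R$. The harmonic measure of $[0,1]$ in this slit disc tends to one as $R\to\infty$, locally uniformly. By the two-constants theorem, the differences are $O(\delta^{1-\epsilon})$ on every compact subset of $\mathbb C$, for every $\epsilon>0$.

*Step 3: the zeros.* Neither $\Phi$ nor $\Phi_\rho$ is the exponential of a polynomial. By Hadamard's theorem they have zeros $\zeta$ and $\zeta_\rho$, which are not real. Each $x_1-x_i$, $i\geq2$, has a continuous law. So, almost surely, only the first factor of $P_0$ vanishes at $x_1+\sigma\zeta$, and only the first factor of $P_h$ vanishes at $x_1+\sigma\zeta_\rho$. The fitted products over $i\ge2$ are then bounded away from zero at these points.

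It follows that $\Phi\{(x_1-\widehat x_1+\sigma\zeta)/\widehat\sigma\}=O(\delta^{1-\epsilon})$. Since $\Phi'(\zeta)\ne0$,
$$x_1-\widehat x_1+(\sigma-\widehat\sigma)\zeta=O(\delta^{1-\epsilon}).$$
The imaginary part bounds $\widehat\sigma-\sigma$, and the real part then bounds $\widehat x_1-x_1$. The second product now gives $\Phi_{\widehat\rho}(\zeta_\rho)=O(\delta^{1-\epsilon})$. By (7), $\partial_\rho\Phi_\rho$ has no complex zeros, so $\widehat\rho-\rho=O(\delta^{1-\epsilon})$. ∎

## 4 Asymptotic relative efficiency on a fixed domain

We now consider composite log-likelihoods of the form
$$\sum_{j,S}w_{j,S}\log f(z_j\mid z_S),\qquad w_{j,S}\ge0,\quad S\neq\emptyset,\quad j\notin S,\tag{9}$$
where every set $S\cup j$ has diameter at most $b$ grid steps. The univariate margins are parameter-free, so by the chain rule this class contains the truncated composite likelihoods with non-negative weights. It contains the Vecchia likelihood of any fixed order whenever each site after the first is adjacent to an earlier one, as in the coordinate-based and middle-out orderings. For these orderings it also contains the modified Vecchia likelihoods of Huser et al. (2022).

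**Theorem 8.** *In Setting F with $\alpha<4/3$, fix $b$. Uniformly over the composite likelihoods (9),*
$$I_C\le CD^{\alpha/2},\qquad\mathrm{ARE}\le CD^{-(2-\alpha)/4}.$$

This includes $\alpha=1$, the value selected for the Red Sea data by Huser et al. (2022).

*Proof. Step 1: a global statistic with bounded variance.* Let $N$ be the number of storms attaining the maximum at one or more of the $D$ sites. Put $H=N-V(Z)$, with $V$ the exponent function of all the sites. Multiplying $\Lambda$ by $e^t$ in (1) shows that $E\exp\{tN-(e^t-1)V(Z)\}=1$. Hence $EH=0$ and $EH^2=EV(Z)$. Take extrema over $[0,1]^2$ and use $\min Z\ge\sup_i\xi_i\min W_i$. This gives
$$EH^2\le E(\max W)\,E(1/\min Z)\le E(\max W)/E(\min W)<\infty.\tag{10}$$

*Step 2: its covariance with one term.* Fix one of the finitely many patterns $(j,S)$, and label a site of $S$ as $1$. Put $u=u_{S\cup j}-u_S$, and let $q$ be its limit in Lemma 1(b). Let $B,B'$ be independent centered Gaussian vectors with $B_1=B_1'=0$ and with the variogram matrix $(\Gamma_{kl})$ of the integer pattern.

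The Mecke formula gives
$$E(uH)=\int E\{u(Z\vee x)-u(Z)\}\,\Lambda(dx).$$
The part where $x_1>Z_1$ equals $Eu-E(u/Z_1)$, which vanishes because $E(u\mid Z_1)=0$. In the remaining part, write $x_k=Z_1\exp\{\eta(B_k'-r)-\eta^2\Gamma_{1k}/2\}$ with $r>0$. Then
$$\eta^{-1}E(uH)=E\left[Z_1^{-1}\int_0^\infty e^{\eta r}\{u(Z\vee x)-u(Z)\}\,dr\right].\tag{11}$$

Put $X_k=(\log Z_k-\log Z_1)/\eta$. The storm attaining the maximum at site $l$, divided by $Z_l$, is independent of $Z_l$ and distributed as $\exp\{\eta(B_k-B_l)-\eta^2\Gamma_{lk}/2\}$. The variable $X_k$ lies between the rescaled log-increments of the storms attaining the maxima at $1$ and at $k$. It thus has Gaussian tails, uniformly in $\eta$.

We have $x\le Z$ once $r>\max_k(B'_k-X_k)$. The change of variables in (11) therefore also shows that a second storm contributes to the pattern with probability $O(\eta)$. So $(Z_1,X)$ converges in law to $(Z_1,B)$, with independent components. Lemma 1(b) supplies uniform integrability, and $E(1/Z_1)=1$. Hence (11) converges to
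$$\mathcal I(q):=E\int_0^\infty[q\{B\vee(B'-r)\}-q(B)]\,dr.$$

*Step 3: the sign of the limit.* Let $g(x)=(x_k-x_l)^2$. By symmetry,
$$2\mathcal I(g)=E\int_{\mathbb R}[g\{B\vee(B'-r)\}-g(B)1(r>0)-g(B')1(r<0)]\,dr.$$
Pinning $B$ and $B'$ at site $k$ instead of site $1$ changes the integral by $\pm(B'_k-B_k)\{g(B)-g(B')\}$, which has mean zero. We may thus take $B_k=B'_k=0$. With $Y=B_l'-B_l\sim N(0,2\Gamma_{kl})$, we have $E(B_l\mid Y)=-Y/2$, and so
$$\mathcal I(g)=E\{(B_lY^2+Y^3/3)1(Y>0)\}=-\frac{2}{3\sqrt\pi}\,\Gamma_{kl}^{3/2}.$$

Since $\psi$ is a log-scale parameter, $q(x)=\frac12\{(a^\top x)^2/E(a^\top B)^2-1\}$, where $a^\top x$ is the ordinary kriging error at $j$ given $S$. Here $a\neq0$ and $\sum_ka_k=0$, so $(a^\top x)^2=-\frac12\sum_{k,l}a_ka_l(x_k-x_l)^2$. Therefore
$$\mathcal I(q)=-\frac1{3\sqrt\pi}\;\frac{\sum_{k,l}a_ka_l\Gamma_{kl}^{3/2}}{\sum_{k,l}a_ka_l\Gamma_{kl}}.$$
The function $\|h\|^\gamma$ is strictly conditionally negative definite for $0<\gamma<2$. As $3\alpha/2<2$, both sums are negative, and $\mathcal I(q)<0$ for every pattern.

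For large $D$, it follows that $|E(UH)|\ge c\eta\sum w_{j,S}$. By (10), $\operatorname{var}(U)\ge c\eta^2(\sum w_{j,S})^2$. Lemma 1(b) and the tail bound on $X$ give $J\le C\sum w_{j,S}$. Thus $I_C\le C\eta^{-2}=CD^{\alpha/2}$, and Proposition 2 completes the proof. ∎

## 5 Conclusion

We have shown that the high efficiency of the Vecchia approximation in Gaussian examples does not carry over to high-dimensional max-stable models. Its efficiency tends to zero for the bounded-variogram model simulated by Huser et al. (2022), and for the power-variogram model under infill. On a growing domain, no choice of weights on sets of bounded diameter repairs this. The cause is that local scores respond to features of the storm configuration that are shared across the domain, and summing over sites does not average them out. This is compatible with the Vecchia likelihood outperforming other composite likelihoods at a given $D$.

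The results are asymptotic, and the constant in Theorem 3 is not explicit. We have not optimized the exponent in Theorem 6, and we make no claim about the computational cost of the estimator in Theorem 7. Theorem 8 leaves open the range $\alpha\ge4/3$ and weights outside the class (9). Our theorems also do not concern unbounded variograms on a growing domain.

## Appendix

### A Bounds for the scores

*Proof of Lemma 1.* Let $\phi$ be the $N(\mu,\Sigma)$ density of $\log W_S$ in the Brown–Resnick model, or of $\varepsilon_S$ in the extremal-$t$ model. Write $|x|^2=x^\top\Sigma^{-1}x$, with inner product $\langle\cdot,\cdot\rangle$.

In part (b), we may represent the same variogram by $\varepsilon_S=\eta(B+B_0\mathbf 1)$. Here $B$ has variogram $\Gamma$ on $S_0$ with $B_1=0$, and $B_0\sim N(0,e^\psi)$ is independent of $B$. In all cases, $\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2}$ and the diagonal of $\Sigma$ are then bounded, and $|\mu|^2+|\dot\mu|^2\le Cm$. So the Gaussian score $\ell=\dot\phi/\phi$ satisfies
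$$\|\ell\|_2\le Cm^{1/2},\qquad|\ell(x)|\le C(m+|x-\mu|^2).$$
The bound on $\dot V=E\{\ell\max_j(W_j/z_j)\}$ follows.

Next, $A_\tau(z)$ is the integral of $\phi$ against a parameter-free measure. Hence $\dot A_\tau/A_\tau=E_*\ell$, where $E_*$ refers to that measure, multiplied by $\phi$ and normalized.

In the extremal-$t$ model, put $y=z^{1/\nu}$. The measure is proportional to $t^{\nu+|\tau|-1}dt\,dx_{\tau^c}$ on $\{x_\tau=ty_\tau,\ x_{\tau^c}<ty_{\tau^c},\ t>0\}$. It is homogeneous of degree $\nu+m$, so differentiating under dilations gives $E_*|x|^2=\nu+m$.

In the Brown–Resnick model, put $y=\log z$ and fix $j\in\tau$. The measure is proportional to $e^{x_j}$ times Lebesgue measure on
$$\{x:\ x_k-x_j=y_k-y_j\ (k\in\tau),\quad x_k-x_j\le y_k-y_j\ (k\notin\tau)\}.$$
This set is a cone with apex $a=y-t\mathbf 1$, for any real $t$. The factor $e^{x_j}$ moves the Gaussian mean to a point $\mu'$ with $|\mu'-\mu|^2=\Sigma_{jj}$. Differentiating under dilations about $a$ shows that $E_*\langle x-\mu',x-a\rangle$ equals the dimension of the cone, which is at most $m$. Thus $E_*|x-\mu'|^2\le2m+|a-\mu'|^2$, and
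$$|\dot A_\tau/A_\tau|\le C(m+|a|^2).$$
Take $t=0$ in part (a) and $t=y_1$ in part (b). By (1), $u_S+\dot V$ is a weighted average over $\pi$ of $\sum_{\tau\in\pi}\dot A_\tau/A_\tau$. All the stated bounds follow.

For the limit in (b), let $(z_1,x)$ range over a compact set. Since $E\ell=0$ and $\max_j(W_j/z_j)\to1/z_1$ in $L^2$, we have $\dot V\to0$. Moreover, $A_\tau$ is at most the density of the $\tau$-margin of $\Lambda$, which is $O(\eta^{1-|\tau|})$, whereas $A_S\ge c\eta^{1-m}$. Partitions with several blocks thus have relative weight $O(\eta)$. Finally, $\dot A_S/A_S\to q_{S_0}(x)$ by the Gaussian form of $A_S$. ∎

### B Lower bound for the Fisher information

*Proof of Proposition 2.* Let $\ell$ be the Gaussian score of $\log W$, or of $\varepsilon$ in the extremal-$t$ model, at all $D$ sites. Then $\|\ell\|_2\le C\sqrt D$. In Setting G, this was noted in Appendix A. In Setting F, the covariance contributes $D/2$ to $E\ell^2$, and the mean $-\Gamma(s)/2$ contributes $O(1)$. Indeed, after multiplication by a smooth cutoff, $\Gamma$ has Fourier transform $O\{(1+\|\omega\|)^{-2-\alpha}\}$, and hence finite Cameron–Martin norm.

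Put $R=\|\max W\|_2$, with the maximum over the $D$ sites. Let $g(z)$ be a function of $z\vee1$ that vanishes when $\max z\le1$, with $|g|\le1$. Suppose that $\Delta=\partial_\psi\int g\,d\Lambda>0$, and put $g_M=g(\cdot/M)$. Only storms exceeding $M$ somewhere affect $g_M(Z)$, and they have finite intensity. Differentiating their Poisson law gives
$$\partial_\psi Eg_M(Z)=\int_0^\infty E[\ell\,\{g_M(Z\vee\xi W)-g_M(Z)\}]\,\xi^{-2}d\xi,$$
where $(W,\ell)$ is independent of $Z$. The term in braces equals $g_M(\xi W)$ unless both $\max Z$ and $\max\xi W$ exceed $M$. Consequently,
$$\partial_\psi Eg_M(Z)\ge\Delta/M-C\sqrt D\,R^2/M^2,\qquad Eg_M(Z)^2\le R/M.$$
Choose $M=2C\sqrt DR^2/\Delta$. The Cramér–Rao inequality yields
$$I_D\ge c\,\Delta^3/(R^3\sqrt D).\tag{12}$$

*Brown–Resnick model.* Let $p=\dot A_S/A_S$ for the set $S$ of all sites, and take $g=1(\min z>1)\operatorname{sign}(p)$. Then
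$$\Delta=E\{|p(W)|\min W\}\ge\{E|p(W)|^{1/2}\}^2/E\max(1/W).$$
The variable $p(W)$ is a quadratic polynomial in $\varepsilon$, whose second-chaos part is the score of the increments of $\varepsilon$. In Setting F, that score has variance $(D-1)/2$. In Setting G, it has variance at least $cD$, by the Cramér–Rao inequality for $\sum_s\{\varepsilon(s+h)-\varepsilon(s)\}^2$ with $\|h\|=1$.

Moments of Gaussian quadratic polynomials are comparable, so $\Delta\ge c\sqrt D/E\max(1/W)$. Both $R$ and $E\max(1/W)$ are bounded in Setting F, and are at most $\exp(C\sqrt{\log D})$ in Setting G. Now apply (12).

*Extremal-$t$ model.* Fix $\|h\|=1$, and use the coordinates $y=(z/c_\nu)^{1/\nu}$. A storm is then the positive part of $r\varepsilon$, with $r=\xi^{1/\nu}$. Let $|\cdot|$ be the Mahalanobis norm of $e=\{\varepsilon(0),\varepsilon(h)\}$ at the true parameter. Define on $\mathbb R^2$
$$k(y)=\chi(|y|)\,k_0(y/|y|).$$
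Here $\chi\ge0$ and $k_0$ are smooth, $Ek_0(e/|e|)=0$, and $k$ has compact support in the region where both $z$-coordinates exceed one. The radius and direction of $e$ are independent, so $Ek(re)=0$ for every $r$. By (2), the bivariate ratio $\dot A_S/A_S$ is a non-constant function of the direction. We can therefore choose $k_0$ such that $\partial_\psi\int k\,d\Lambda>0$.

The statistic $T=D^{-1/2}\sum_sk\{y(s),y(s+h)\}$ then satisfies $\partial_\psi\int T\,d\Lambda\ge c\sqrt D$. The Gaussian Poincaré inequalities give
$$\|T(r\varepsilon)\|_p\le Cr\Pr(re\in\operatorname{supp}k)^{1/p},\qquad p=2,4,$$
uniformly in $D$. For $p=2$, the right side is bounded in $r$ and decays faster than any power as $r\to0$.

Let $T_a$ be $T$ clipped to $[-a,a]$, so that $|T-T_a|\le\min(|T|,T^2/a)$. By dominated convergence, $\int\|(T-T_a)(r\varepsilon)\|_2\,\xi^{-2}d\xi\to0$ as $a\to\infty$, uniformly in $D$. Since $\|\ell\|_2\le C\sqrt D$, the function $g=T_a/a$ has $\Delta\ge c\sqrt D$ for a fixed large $a$. Finally, $R\le C(\log D)^{\nu/2}$, and (12) completes the proof. ∎
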